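\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eq}{\approx}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\lgc}[1]{\mathsf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\VL}{\mathcal{V}_{\mathsf{L}}}
\newcommand{\mdl}{\models_{\mathcal{V}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Coherence and Countable Meets in Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A variety is coherent if being finitely presented passes from its members to
their finitely generated subalgebras. Kowalski and Metcalfe proved that the
variety of a countably canonical modal logic admitting finite chains is not
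coherent, lacks right uniform deductive interpolation, and has no model
completion. Their proof rests on the continuity of certain terms in canonical
extensions. In this paper, a short proof is given that uses only monotonicity,
one countable meet, and compactness. It applies whenever the countable algebras
of the variety embed, in any way at all, into complete algebras of the variety.
\end{abstract}


\section{Introduction}\label{s:introduction}

\emph{Coherence} is the property of a variety that each finitely generated
subalgebra of one of its finitely presented algebras has a finite presentation
of its own. Wheeler~\cite{Whe76} showed that it is necessary for the existence
of a model completion. Kowalski and Metcalfe~\cite{KM19} showed that it is
exactly what must be added to deductive interpolation to obtain the right
uniform deductive interpolation property of~\cite{vGMT17}.

Uniform interpolation holds for intuitionistic logic~\cite{Pit92} and for the
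modal logics $\lgc{GL}$~\cite{Sha93} and $\lgc{S4Grz}$~\cite{Vis96}, but fails
for $\lgc{S4}$~\cite{GZ95} and $\lgc{K4}$~\cite{Bil07}. The main theorem of
Kowalski and Metcalfe's paper on modal logic~\cite[Theorem~4.6]{KM18} places
these failures in a wide setting. If a normal modal logic is countably canonical
and has chains of all finite lengths among its frames, then its variety is not
coherent, does not admit right uniform deductive interpolation, and has no model
completion.

The proof in~\cite{KM18} has three parts. The first, extending~\cite{KM19}, is a
criterion: in a coherent variety, the iterates of an increasing monotone term
$t$ stabilize, provided that the join of $a, t(a), t^2(a), \dots$ can always be
made a fixpoint of $t$ in some extension. The second verifies this proviso in
canonical extensions, by means of Esakia's Lemma and the theory of stable terms.
The third shows that the iterates of a particular term do not stabilize on
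finite chains. Later related arguments also need a step that depends on the
term. Metcalfe's direct proof for $\lgc{K}$, presented in~\cite{vG25}, relies on
$\Box$ preserving intersections, and Li's proof for intuitionistic epistemic
logic~\cite{Li26} analyzes cut-free derivations.

In this paper, we remove the second part by running the iteration backwards.
Suppose that $t(c_{k+1}) \le c_k$ for all $k\in\N$. Then the meet $d$ of the
elements $c_k$ satisfies $t(d) \le d$ by monotonicity alone, so no continuity is
required. We never have to construct such a sequence, since compactness reduces
it to a finite one, and a finite one is obtained by listing
$a,t(a),\dots,t^n(a)$ in reverse order. As a result, all that we need to know
about a canonical extension is that it is complete and contains the original
algebra.

Several ingredients are borrowed. The set of equations $\Sigma$ used below and
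the plan of finishing with compactness and a substitution come, with small
changes, from~\cite{KM19,KM18}. Backward sequences are familiar from the proof
that $\lgc{GL}$ is not strongly Kripke complete~\cite[Theorem~4.43]{BRV01}; the
set $\{\Box p_{k+1} \to p_k \mid k \in \N\}$ appears in this role
in~\cite[Theorem~6.5]{LV18}, and for incompleteness with respect to countably
complete algebras, see~\cite{Lit05}. Counting steps in a transitive frame by
alternating two colours goes back at least to Ghilardi and
Zawadowski~\cite{GZ95}, and our modal term is a variant of the one
in~\cite{KM18}. The contribution made here is the use of backward sequences to
eliminate the fixpoint hypothesis from the criterion.

In Section~\ref{s:interpolation}, we recall the one consequence of coherence,
uniform interpolation, and model completions that is needed. The criterion is
proved in Section~\ref{s:criterion} and applied to modal logics in
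Section~\ref{s:modal}. The proof of the main result, Theorem~\ref{t:main},
consists of Lemma~\ref{l:projection}, Theorem~\ref{t:general}, and
Lemma~\ref{l:chain}. It relies only on basic model theory and the
J\'onsson--Tarski representation theorem.


\section{Coherence and Variable Projection}\label{s:interpolation}

Let $\V$ be a variety in a signature containing a constant. For a set
$\Phi \cup \{\varphi\}$ of quantifier-free first-order formulas, we write
$\Phi \mdl \varphi$ if every assignment into a member of $\V$ that satisfies
$\Phi$ also satisfies $\varphi$. By the compactness theorem, $\Phi$ can then be
replaced by a finite subset. The symbols $\bar{x},\bar{y},\dots$ stand for
disjoint finite tuples of variables.

The variety $\V$ admits \emph{right uniform deductive interpolation} if for each
finite set of equations $\Sigma(\bar{x},\bar{y})$ there is a finite set of
equations $\Delta(\bar{y})$ having the same consequences as $\Sigma$ among
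equations $\eps(\bar{y},\bar{z})$, for any $\bar{z}$. Since $\V$ is axiomatized
by universal sentences, a \emph{model completion} of its first-order theory is a
theory $T^*$ with quantifier elimination such that $\V$ is the class of algebras
embeddable into models of $T^*$ (see~\cite[Section~3.5]{CK90}).

Following Metcalfe and Reggio~\cite{MR23}, we say that $\V$ has the
\emph{variable projection property} if for each finite set of equations
$\Sigma(x,\bar{y})$ there is a quantifier-free formula $\delta(\bar{y})$ such
that
\begin{enumerate}
\item[(i)] $\Sigma \mdl \delta$;
\item[(ii)] for every equation $\eps(\bar{y})$, if $\Sigma \mdl \eps$, then
$\delta \mdl \eps$.
\end{enumerate}
The next lemma is known (see~\cite{KM19,MR23}). We include its routine proof to
keep the paper self-contained.

\begin{lemma}\label{l:projection}
If $\V$ is coherent, or admits right uniform deductive interpolation, or its
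theory has a model completion, then $\V$ has the variable projection property.
\end{lemma}

\begin{proof}
Fix $\Sigma(x,\bar{y})$. Given right uniform deductive interpolation, let
$\delta$ be the conjunction of $\Delta$. Given a model completion $T^*$, let
$\delta$ be a quantifier-free equivalent in $T^*$ of
$\exists x \bigwedge\Sigma$. The consequences required by (i) and (ii) then hold
in the models of $T^*$, and hence in their subalgebras.

Suppose now that $\V$ is coherent. In the algebra with generators $x,\bar{y}$
and relations $\Sigma$, let $\bar{a}$ be the image of $\bar{y}$, and let $\m{A}$
be the subalgebra generated by $\bar{a}$. Thus $\bar{a}$ satisfies an equation
$\eps(\bar{y})$ exactly when $\Sigma \mdl \eps$. By coherence, $\m{A}$ has a
finite presentation, say with generators $\bar{b}$ and relations $R(\bar{w})$.
Choose terms with $\bar{b} = \bar{s}(\bar{a})$ and $\bar{a} = \bar{r}(\bar{b})$,
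and let $\delta$ be the conjunction of the equations $R(\bar{s}(\bar{y}))$ and
$\bar{y} \eq \bar{r}(\bar{s}(\bar{y}))$. Then $\bar{a}$ satisfies $\delta$,
which gives~(i). If $\bar{c}$ satisfies $\delta$ in $\m{B}\in\V$, then
$\bar{b} \mapsto \bar{s}(\bar{c})$ defines a homomorphism $\m{A}\to\m{B}$ that
sends $\bar{a}$ to $\bar{c}$, which gives~(ii).
\end{proof}


\section{A General Criterion}\label{s:criterion}

Suppose that $\V$ has a term-definable (meet or join) semilattice reduct, so
that inequalities between terms can be read as equations. A term $t(x,\bar{u})$
is \emph{increasing} if $\V \models x \le t(x,\bar{u})$, and \emph{monotone} if
$x \le y \mdl t(x,\bar{u}) \le t(y,\bar{u})$. Its iterates are
$t^0(x,\bar{u}) := x$ and $t^{k+1}(x,\bar{u}) := t(t^k(x,\bar{u}),\bar{u})$. We
consider the following \emph{countable meet condition}, which does not mention
$t$:
\begin{enumerate}
\item[(CM)] Each countably generated $\m{A}\in\V$ is a subalgebra of some
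$\m{B}\in\V$ in which every sequence $(c_k)_{k\in\N}$ has a meet.
\end{enumerate}
The inclusion of $\m{A}$ in $\m{B}$ is not required to preserve infinite meets
or joins, and neither are the operations of $\m{B}$.

\begin{theorem}\label{t:general}
Let $\V$ be a variety with a term-definable semilattice reduct that satisfies
\textup{(CM)} and has the variable projection property. Then for each increasing
monotone term $t(x,\bar{u})$, there is an $n\in\N$ such that
$\V \models t^n(x,\bar{u}) \eq t^{n+1}(x,\bar{u})$.
\end{theorem}

\begin{proof}
The parameters $\bar{u}$ stay fixed, so we omit them and their values from $t$.
Let
\[
\Sigma = \{y \le x,\ t(x) \le x,\ x \le z_0\}
\quad\text{and}\quad
\Gamma = \{y \le z_k,\ t(z_{k+1}) \le z_k \mid k \in \N\},
\]
and let $\delta(y,z_0,\bar{u})$ satisfy (i) and (ii) for $\Sigma$. We claim that
\[
\Gamma \mdl \delta. \tag{$\star$}
\]
Let $a$, $c_k$, $\bar{b}$ be values of $y$, $z_k$, $\bar{u}$ that satisfy
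$\Gamma$ in a member of $\V$, and let $\m{A}$ be the subalgebra that they
generate. Take $\m{B}$ as in (CM) and put $d = \bigwedge_{k\in\N} c_k$ in
$\m{B}$. Then $a \le d \le c_0$. Moreover,
\[
t(d) \le t(c_{k+1}) \le c_k \quad \text{for all } k\in\N,
\]
so $t(d) \le d$. Hence $\Sigma$ is satisfied in $\m{B}$ when $x$ takes the value
$d$. By (i), $\delta(a,c_0,\bar{b})$ holds in $\m{B}$. As $\delta$ is
quantifier-free, it also holds in $\m{A}$ and in the original algebra. This
proves~$(\star)$.

By compactness, there is an $n\in\N$ such that $\delta$ already follows from
\[
y \le z_k \quad (k \le n) \qquad\text{and}\qquad
t(z_{k+1}) \le z_k \quad (k < n).
\]
Substituting $t^{n-k}(y)$ for $z_k$ makes all of these valid in $\V$, since $t$
is increasing. Therefore $\V \models \delta(y,t^n(y),\bar{u})$.

On the other hand, monotonicity gives $\Sigma \mdl t^k(y) \le x$ by induction on
$k$. So $\Sigma \mdl t^{n+1}(y) \le z_0$ and, by (ii),
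$\delta \mdl t^{n+1}(y) \le z_0$. Taking $z_0$ to be $t^n(y)$, we obtain
$\V \models t^{n+1}(y) \le t^n(y)$. The reverse inequality holds because $t$ is
increasing.
\end{proof}

The following two variations are not needed for the main theorem.

\begin{remark}\label{r:FE}
The same proof yields the criterion of~\cite[Theorem~3.1]{KM18}. There $\V$ is
coherent, and in place of (CM) it is assumed that for any $a,\bar{b}$ in a
finitely generated $\m{A}\in\V$, the join $d = \bigvee_{k\in\N} t^k(a)$ exists
and is a fixpoint of $t$ in some extension $\m{B}\in\V$ of $\m{A}$. To prove
$(\star)$ from this assumption, let $\m{A}$ be generated by $a,c_0,\bar{b}$ and
use this $d$. Since $\Gamma$ gives $t^k(a) \le t^k(c_k) \le c_0$ for all $k$, we
again have $a \le d \le c_0$ and $t(d) \le d$. Nothing else changes.
\end{remark}

\begin{remark}\label{r:companion}
For a countable signature, the variable projection property in
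Theorem~\ref{t:general} can be replaced by the existence of a \emph{model
companion}, that is, a model complete theory $T^*$ such that $\V$ is the class
of algebras embeddable into models of $T^*$. Let $\delta$ now be
$\exists x \bigwedge \Sigma$. If $\Gamma$ is satisfied in a countable model
$\m{A}$ of $T^*$, then the meet $d$ witnesses $\delta$ in an extension of
$\m{A}$ in $\V$, and hence in an extension that is a model of $T^*$. By model
completeness, $\delta$ holds in $\m{A}$. So $T^* \cup \Gamma$ entails $\delta$,
by the L\"owenheim--Skolem theorem. The last two paragraphs of the proof now
show that $t^n \eq t^{n+1}$ holds, for some $n$, in all models of $T^*$, and
hence in $\V$.
\end{remark}


\section{Modal Logics}\label{s:modal}

Throughout this section, $\lgc{L}$ is a normal modal logic and $\VL$ is its
variety of modal algebras. The \emph{canonical extension} $\m{A}^\sigma$ of a
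modal algebra $\m{A}$ is the algebra of all subsets of its ultrafilter frame,
and $\m{A}$ embeds into $\m{A}^\sigma$ by the J\'onsson--Tarski theorem
(see~\cite[Section~5.3]{BRV01}). The variety $\VL$ is \emph{countably canonical}
if $\m{A}^\sigma \in \VL$ for every countable $\m{A}\in\VL$. Countably generated
modal algebras are countable, and power sets have all meets, so
\begin{center}
\emph{every countably canonical variety of modal algebras satisfies} (CM).
\end{center}
The condition also holds if $\lgc{L}$ is strongly Kripke complete for global
consequence. In that case, by a result of Wolter~\cite{Wol93} (see
also~\cite{ZWC01}), each countably generated member of $\VL$ embeds into the
algebra of all subsets of a frame for~$\lgc{L}$.


\subsection{Non-Weakly Transitive Logics}

Write $\boxdot x$ for $x \land \Box x$. The logic $\lgc{L}$ is \emph{weakly
transitive} if it contains $\boxdot^n x \to \boxdot^{n+1} x$ for some $n\in\N$.
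The next result extends~\cite[Theorem~4.1]{KM18}, where strong Kripke
completeness is assumed.

\begin{theorem}
If $\VL$ is coherent and satisfies \textup{(CM)}, then $\lgc{L}$ is weakly
transitive.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:projection} and Theorem~\ref{t:general} with
$t(x) = x \lor \Diamond x$, and note that $\boxdot^n x$ is equivalent to
$\lnot t^n(\lnot x)$.
\end{proof}


\subsection{Logics Admitting Finite Chains}

As in~\cite{KM18}, a \emph{finite chain} is a finite frame $(C,R)$ for which the
reflexive closure of $R$ is a total order, so each point may be reflexive or
irreflexive. The logic $\lgc{L}$ \emph{admits finite chains} if for every
$n \ge 1$ some chain with $n$ points is a frame for $\lgc{L}$. Consider the term
\[
t(x,u) \,=\, x \,\lor\, \bigl(u \land \Box(u \lor x)\bigr)
\,\lor\, \bigl(\lnot u \land \Box(\lnot u \lor x)\bigr).
\]
It is increasing, and it is monotone because $x$ occurs only positively. If we
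regard $u$ and $\lnot u$ as two colours, then $t$ adds to $x$ those points whose
successors of the opposite colour all lie in~$x$.

\begin{lemma}\label{l:chain}
If $\lgc{L}$ admits finite chains, then
$\VL \not\models t^n(x,u) \eq t^{n+1}(x,u)$ for every $n\in\N$.
\end{lemma}

\begin{proof}
Take a chain with $n+1$ points that is a frame for $\lgc{L}$, and number its
points $0,\dots,n$ so that, for distinct $i$ and $j$, we have $i \mathrel{R} j$
exactly when $i > j$. Let $U$ be the set of even points and let
$X_k = \{i \mid i < k\}$. Then
\[
t(X_k,U) = X_{k+1} \qquad (0 \le k \le n).
\]
Indeed, if $i \le k$, then each successor of $i$ of the opposite parity is
smaller than $i$, and so lies in $X_k$. If $i > k$, then neither $i$ nor its
successor $i-1$ lies in $X_k$. Hence
$t^n(\emptyset,U) = X_n \neq X_{n+1} = t^{n+1}(\emptyset,U)$ in the algebra of
all subsets of the chain, which belongs to $\VL$.
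\end{proof}

We now obtain the theorem of Kowalski and Metcalfe, with (CM) in place of
countable canonicity.

\begin{theorem}\label{t:main}
Suppose that $\lgc{L}$ admits finite chains and that $\VL$ is countably
canonical or, more generally, satisfies \textup{(CM)}. Then
\begin{enumerate}
\item[\textup{(a)}] coherence fails for $\VL$;
\item[\textup{(b)}] right uniform deductive interpolation fails for $\VL$;
\item[\textup{(c)}] there is no model completion of the first-order theory of
$\VL$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:general} and Lemma~\ref{l:chain}, $\VL$ does not have the
variable projection property. All three statements follow from
Lemma~\ref{l:projection}.
\end{proof}

The positive formulation given in~\cite{KM18} is restricted to stable terms.
Lemma~\ref{l:projection} and Theorem~\ref{t:general} show that this restriction
is unnecessary.

\begin{corollary}
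Suppose that $\VL$ is coherent and satisfies \textup{(CM)}. Let $s(x,\bar{u})$
be any term that is positive in $x$, and put $s_+ := x \lor s$. Then
$s_+^n \leftrightarrow s_+^{n+1}$ belongs to $\lgc{L}$ for some $n\in\N$.
\end{corollary}

Theorem~\ref{t:main} covers $\lgc{K}$, $\lgc{KT}$, $\lgc{K4}$, $\lgc{K4M}$,
$\lgc{S4}$, and $\lgc{S4.3}$, and also every logic admitting finite chains that
is strongly Kripke complete for global consequence. By
Remark~\ref{r:companion}, part (c) remains true with ``model companion'' in
place of ``model completion''; for $\lgc{S4}$, this is due to
Lipparini~\cite{Lip82}. Finally, (CM) cannot simply be omitted, since $\lgc{GL}$
and $\lgc{S4Grz}$ admit finite chains and have uniform
interpolation~\cite{Sha93,Vis96}.


\end{document}
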